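\documentclass[10pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Fourier bounds and exact high-temperature currents in disordered Ising spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agliari, Casartelli and Vezzani simulated the local energy currents of a disordered Ising model with microcanonical dynamics, and approximated them, for small gradients, by a resistor network with fitted conductivities. Here we derive a network from the dynamics itself. It has two nodes for each link, conductances $J_{ij}^2$ and no free parameter. We consider any graph with bounded coordination, at least four outside the thermostats, and independent, continuously distributed couplings of either sign. For arbitrary thermostat temperatures, we prove that the heat flow is comparable to that of the network, uniformly in the size. This gives Fourier scaling on the cylinder, also across the critical region. At high temperature, the local currents and the profile of inverse temperature converge to those of the network, uniformly in the size and in the ratio of the two temperatures. Finally, we show that even in this limit the currents cannot be reproduced by link conductivities depending on the coupling of that link alone.
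\newline
keywords: Transport processes (Theory), Heat conduction, Disordered systems (Theory), Rigorous results
\end{abstract}

\section{Introduction}
\label{intro}

When a disordered medium is placed between two thermostats, one would like to know how much heat crosses it and along which channels. It is customary to answer both questions by replacing the medium with a network of resistors. For an interacting system this replacement needs a justification, because the law of the driven system is unknown and the currents are not differences of local temperatures.

Ising models with an energy-conserving dynamics are a classical test case. For the ordered lattice, a conductivity decaying as $T^{-2}$ was observed by Creutz \cite{creutz}, and was later estimated by truncating the Green--Kubo formula \cite{harris,saito}. Agliari, Casartelli and Vezzani introduced a dynamics suited to random couplings and general graphs \cite{ACV2009}. In \cite{ACV2010} they defined its link currents, and compared them numerically, on a small cylinder in linear response, with those of a ``mean field'' network with fitted conductivities $AJ_{ij}+B$. The agreement improves with the temperature, and they suggested that for $T\gg1$ the conductivity may be a property of the single link.

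Rigorous results concern other models. Stationary diffusive transport has been established for some homogeneous stochastic chains \cite{kmp,klo}, and entropy production has been used to bound currents from above \cite{bllo,sst}. Spohn and Yau \cite{spohnyau} proved that the conductivity of lattice gases stays positive near criticality. Recently, Shapira \cite{shapira} and Gaspard and Gilbert \cite{gg} developed Thomson principles, which bound from below the equilibrium transport coefficients of translation-invariant lattice gases and energy exchange processes. These works do not cover a finite temperature difference in a disordered sample. The present model also has a specific difficulty: energy is exchanged in quanta which are incommensurate and change from place to place. It was observed in \cite{ACV2009} that their integer combinations are dense, but an estimate of the current requires control of the resulting small divisors.

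In this paper we obtain such a control, and use it to replace the fitted network of \cite{ACV2010} by a derived one. The new network gives the order of magnitude of the heat flow at all temperatures, and the exact local currents at high temperature. We do not assume linear response, local equilibrium or ergodicity, and the estimates are uniform in the size of the graph. For the small divisors we borrow two ideas from the solution of Tarski's circle squaring problem: the discrepancy estimates of Laczkovich \cite{lacz}, and the dyadic averaging by which Marks and Unger \cite{marks} turn them into bounded flows.

Sec.~\ref{sec:dyn} recalls the dynamics, and Sec.~\ref{sec:curr} introduces the currents and the network. The main result is stated and proved in Sec.~\ref{sec:res}. In Sec.~\ref{sec:mf} we apply it to the cylinder and compare it with the mean field approach. Open questions are collected in Sec.~\ref{sec:concl}.

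\section{Microcanonical Dynamics}
\label{sec:dyn}

Consider a finite, simple, connected graph with spins $\sigma_i=\pm1$ on its nodes. A link $b=(i,j)$ carries a magnetic energy $h_b=-J_b\sigma_i\sigma_j$ and a kinetic energy $k_b\ge0$. We put $H=\sum_bh_b$. We denote by $N(e)$ the set of links having a node in common with $e$, including $e$ itself.

The dynamics is that of \cite{ACV2009,ACV2010}, written in continuous time. Each link $e$, at rate one, draws one of the four configurations of its two spins. It has therefore three nontrivial \emph{moves} $m$, each proposed at rate $1/4$, and we write $m\in e$. Let $\Delta_m$ denote the variation produced by the spin flips of $m$. The move is accepted if
\[
c_m=\mathbf 1\{k_e\ge\Delta_mH\}
\]
equals one, and then $k_e$ becomes $k_e-\Delta_mH$. Each move is a measure-preserving involution of the set $\{c_m=1\}$. For every $b\in N(e)$, exactly two of the three moves of $e$ reverse the sign of $h_b$.

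The thermostats are two disjoint nonempty sets of links $\Gamma_1$ and $\Gamma_2$, with inverse temperatures $\beta_1>\beta_2>0$. We put $\Delta\beta=\beta_1-\beta_2$. They act by redrawing kinetic energies, as in \cite{ACV2009}: before each move of $e\in\Gamma_a$, the value of $k_e$ is drawn afresh with density $\beta_a\rme^{-\beta_ak}$. Equivalently, these links follow the Metropolis rule. The other links form the \emph{bulk}.

We make two assumptions.
\begin{enumerate}
\item All coordination numbers lie between $3$ and $z$. A node may have coordination $3$ only if its three links belong to the same thermostat.
\item The couplings are independent, satisfy $0<J_-\le|J_b|\le J_+$, and have probability densities bounded by $\rho$.
\end{enumerate}
This includes the cylinder with couplings uniform in $[1-\epsilon,1+\epsilon]$, $0<\epsilon<1$, as well as spin glasses. The letter $C$ denotes constants depending only on $z,J_\pm,\rho$, and $\mathbb E$ is the average over the couplings. We fix the energy scales
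\[
B=6zJ_+,\qquad M=12B .
\]
Flipping one spin changes $H$ by at most $B/3$.

Let $f^\circ_t$ be the joint density of the spins and the bulk kinetic energies at time $t$. The initial density is arbitrary, subject to $\rme^{-A(1+E)}\le f^\circ_0\le\rme^{A-E/A}$ for some $A>0$, where $E$ is the bulk kinetic energy. Rates and energy jumps are bounded, so bounds of this type persist on finite time intervals. This justifies the differentiations below. Let $f_t$ be $f_t^\circ$ times the exponential densities of the thermostat links. With this convention all links are described by the same formulas.

We work with the time average $f=t^{-1}\int_0^tf_{t'}\,\rmd t'$. We write $\langle X\rangle=\int fX$, where integrals include the sum over spins, and $f^m=f\circ m$.

\section{Local Currents and the Equivalent Network}
\label{sec:curr}

For $b\in N(e)$, the mean power passing from the kinetic energy of $e$ to the magnetic energy of $b$ is
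\begin{equation}\label{q}
q_{eb}=\frac14\sum_{m\in e}\langle c_m\Delta_mh_b\rangle=\frac18\sum_{m\in e}\int c_m(f-f^m)\,\Delta_mh_b .
\end{equation}
The currents of \cite{ACV2010} are defined by sharing the energy of each link equally between its nodes. Summing that definition over all moves, the mean current from $i$ to $j$ on $\ell=(i,j)$ is
\begin{equation}\label{I}
I_{ij}=\frac12\sum_{c\ni i}(q_{c\ell}-q_{\ell c})-\frac12\sum_{c\ni j}(q_{c\ell}-q_{\ell c}).
\end{equation}
The cold thermostat receives the power $Q=-\sum_{e\in\Gamma_1}\sum_bq_{eb}$. The hot one supplies $Q'=\sum_{e\in\Gamma_2}\sum_bq_{eb}$.

As a local thermometer we use the probability of a small kinetic energy:
\begin{equation}
U_e=\langle u(k_e)\rangle,\qquad u=M^{-1}\mathbf 1_{[0,M)} .
\end{equation}
On $\Gamma_a$ it equals $\mathcal U(\beta_a)$, where $\mathcal U(\beta)=(1-\rme^{-M\beta})/M$. At high temperature it thus reads the inverse temperature. The difference $\Delta U=\mathcal U(\beta_1)-\mathcal U(\beta_2)$ satisfies
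\begin{equation}\label{DU}
\rme^{-M\beta_1}\le\Delta U/\Delta\beta\le1 .
\end{equation}
The local violation of detailed balance is measured by
\begin{equation}
D_e=\frac14\sum_{m\in e}\int c_m\frac{(f-f^m)^2}{f+f^m},
\end{equation}
and we put $\tilde D_e=\sum_{b\in N(e)}D_b$ and $\mathcal S=\sum_eD_e$. The numbers $q_{eb},U_e,D_e$ are bounded in time. By a \emph{long-time limit} we mean any of their joint limit points as $t\to\infty$.

We now define the network. Each link $e$ gives a kinetic node $e$ and a magnetic node $\hat e$. \emph{For every $b\in N(e)$, the nodes $e$ and $\hat b$ are joined by a resistor $(e,b)$ of conductance $J_b^2$.} The potentials $v_e,\hat v_b$ and the currents $\phi_{eb}$ solve Kirchhoff's equations
\begin{equation}\label{kirch}
\phi_{eb}=J_b^2(\hat v_b-v_e),\qquad\sum_{e\in N(b)}\phi_{eb}=0,\qquad\sum_{b\in N(e)}\phi_{eb}=0 .
\end{equation}
The last equation is imposed for bulk links $e$, while $v_e=1$ on $\Gamma_1$ and $v_e=0$ on $\Gamma_2$. By the maximum principle all potentials lie in $[0,1]$. We use the scalar product and the local norms
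\[
(q,\phi)=\sum_{e,b}\frac{q_{eb}\phi_{eb}}{J_b^2},\qquad\|q\|_e^2=\sum_b\frac{q_{eb}^2}{J_b^2},
\]
and $\|q\|^2=(q,q)$. The effective conductance is $G=\|\phi\|^2$. Finally,
\[
[X]=G^{-1}\sum_e\|\phi\|_e^2\,X_e
\]
is the average over the links, weighted by the power dissipated in the network.

\section{Analytical results}
\label{sec:res}

\noindent\textbf{Theorem.} \emph{There is a number $\Lambda\ge1$, depending on the sample but not on the temperatures or the initial density, with $\mathbb E\Lambda\le C$, such that for almost every sample all long-time limits have the following properties.}

\emph{(a) For all $\beta_1>\beta_2>0$,}
\begin{equation}\label{A}
\frac1{C\Lambda}\left(\frac{\Delta U}{\Delta\beta}\right)^2\le\frac{Q}{G\,\Delta\beta}\le2z .
\end{equation}

\emph{(b) If $\eta=\Lambda^{1/2}(J_+\beta_1)^{1/14}\le1$, then}
\begin{eqnarray}
|Q-G\Delta\beta|\le C\eta\,G\Delta\beta,\label{B1}\\
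\|q-\Delta\beta\,\phi\|^2\le C\eta\,\|\Delta\beta\,\phi\|^2,\label{B2}\\
\left[\,|U-\mathcal U(\beta_2)-\Delta\beta\,v|\,\right]\le C\sqrt\eta\,\Delta\beta .\label{B3}
\end{eqnarray}

By Markov's inequality, $\Lambda\le\lambda$ with probability at least $1-C/\lambda$, whatever the graph. The errors in (b) are relative to $\Delta\beta$, so they cover both linear response and arbitrarily large ratios $T_2/T_1$.

The proof has four parts. We first bound the currents by the entropy production. We then prove a local Fourier law, whose error is controlled by the same quantity. Next we average the constants of this law over the disorder. Finally we sum the local estimates along the current lines of the network.

\subsection{Entropy production}

In a long-time limit we have
\begin{equation}\label{cons}
\sum_eq_{eb}=0\quad\mbox{for all }b,\qquad d_e=-\sum_bq_{eb}\ge0\quad\mbox{for bulk }e .
\end{equation}
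Indeed, these sums are the mean growth rates of $h_b$, which is bounded, and of $k_e$, which is nonnegative. In particular $Q'=Q+\sum d_e\ge Q$.

Let $S_t=-\int f^\circ_t\log f^\circ_t$. For a move of a link in $\Gamma_a$, the thermostat factor contributes $-\beta_a\Delta_mH$ to $\log(f_t/f_t^m)$. The master equation therefore gives
\[
\frac18\sum_m\int c_m(f_t-f_t^m)\log\frac{f_t}{f_t^m}=\frac{\rmd S_t}{\rmd t}+\beta_1Q_t-\beta_2Q'_t,
\]
where $Q_t,Q_t'$ are computed with $f_t$. We use $(x-y)\log(x/y)\ge2(x-y)^2/(x+y)$ and average over time, noting that $D_e$ is convex in $f$. Mean kinetic energies grow at most linearly, and the exponential law maximizes the entropy at given mean. Hence $S_t$ grows at most logarithmically, and in the limit
\[
\mathcal S\le\beta_1Q-\beta_2Q'\le\Delta\beta\,Q .
\]
Moreover, by (\ref{cons}), $(q,\phi)=\sum q_{eb}(\hat v_b-v_e)=Q+\sum_{\rm bulk}v_ed_e$. Thus
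\begin{equation}\label{chain}
\mathcal S\le\Delta\beta\,Q\le\Delta\beta\,(q,\phi).
\end{equation}

The local inequalities which follow hold for any probability density $f$, and so pass to the limit. If $m\in e$ and $\mathcal A\subset\{c_m=1\}$ is invariant under $m$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_{\mathcal A}|f-f^m|\le\sqrt{8D_e\langle\mathbf 1_{\mathcal A}\rangle}.
\end{equation}
The first lemma is a bound of the type found in \cite{sst}, with a constant which is sharp at high temperature.

\medskip\noindent\textbf{Lemma 1.} \emph{One has $\|q\|_e^2\le(1+y_e)D_e$, where}
\[
y_e=(2z-1)\min\Big\{1,\max_{b\in N(e)}\big(MU_b+\sqrt{2D_b}\big)\Big\}.
\]

\noindent\emph{Proof.} Let $\xi_m=\sum_b\lambda_b\Delta_mh_b$. By (\ref{q}) and Cauchy--Schwarz,
\[
\Big(\sum_b\lambda_bq_{eb}\Big)^2\le\frac{D_e}8\sum_{m\in e}\langle\xi_m^2\rangle .
\]
For distinct $b,b'\in N(e)$, let $n$ be a move of $b$ which flips just one spin, not belonging to $b'$. It reverses $\chi=h_bh_{b'}/(J_bJ_{b'})$, and it can be rejected only if $k_b<M$. By (\ref{CS}),
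\[
|\langle\chi\rangle|\le\langle1-c_n\rangle+\frac12\int c_n|f-f^n|\le MU_b+\sqrt{2D_b}.
\]
Each $\xi_m$ has fewer than $2z$ nonzero terms $-2\lambda_bh_b$, and each $b$ occurs in two moves. Hence $\sum_m\langle\xi_m^2\rangle\le8(1+y_e)\sum_b\lambda_b^2J_b^2$. Take $\lambda_b=q_{eb}/J_b^2$. $\square$

\medskip
In particular $\|q\|^2\le2z\mathcal S$. Then (\ref{chain}) gives $Q^2\le G\|q\|^2\le2zG\Delta\beta\,Q$. This proves the upper bound in (\ref{A}), and also
\begin{equation}\label{Sup}
\mathcal S\le2zG\Delta\beta^2 .
\end{equation}

\subsection{A local Fourier law}

Put $\hat U_b=U_b+q_{bb}/J_b^2$, and define the remainder $R_{eb}$ by
\begin{equation}\label{ohm}
q_{eb}=J_b^2(\hat U_b-U_e+R_{eb}).
\end{equation}
Note that $R_{bb}=0$. As in the theory of non-gradient systems \cite{klo}, we want to bound the remainder by the local irreversibility. Here the constant depends on the arithmetic of the couplings.

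For real $\alpha,\alpha'$, consider the $n^2$ points $r\alpha+r'\alpha'$ modulo $1$, with $0\le r,r'<n$. Their discrepancy $\mathcal D_n$ is the supremum, over all arcs, of the absolute difference between the fraction of points in the arc and its length. Set
\[
\omega(\alpha,\alpha')=\sum_{n=1,2,4,8,\dots}n\,\mathcal D_n\ \ge1 .
\]
For distinct links $e,b$ meeting at a node $i$, let
\[
\Omega_{eb}=\max_{F_0}\ \omega(J_b/J_e,F_0/J_e),
\]
where $F_0$ ranges over the signed sums $\sum\pm J_c$ of all the other couplings at $i$.

\medskip\noindent\textbf{Lemma 2.} \emph{If $\Omega=\min(\Omega_{eb},\Omega_{be})$ is finite, then}
\begin{equation}\label{R}
|R_{eb}|\le C\,\Omega\sqrt{(U_e+U_b)(D_e+D_b)} .
\end{equation}

\noindent\emph{Proof.} Let $e=(i,j)$ and $b=(i,l)$. For $c=e$ and $c=b$ define
\[
r_c=\frac1{4J_b^2}\sum_{m\in c}(1-c_m)\Delta_mh_b .
\]
Since $\frac14\sum_{m\in c}\Delta_mh_b=-h_b$, we have $q_{cb}=-\langle h_b\rangle-J_b^2\langle r_c\rangle$. Therefore $R_{eb}=\langle w\rangle$, with
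\begin{equation}\label{w}
w=\big(u(k_e)-r_e\big)-\big(u(k_b)-r_b\big).
\end{equation}

\emph{Step 1: energy shells.} Fix $H+k_e+k_b$ and all variables except $\sigma_i,\sigma_j,\sigma_l,k_e,k_b$. The resulting \emph{shell} is invariant under the moves of $e$ and $b$. It consists of at most eight \emph{sheets} $k_e+k_b=s_\sigma$, one for each value of the three spins. Each sheet is a segment with measure $\rmd k_e$. If $s=\max s_\sigma$, then every $s_\sigma$ is at least $s-B$.

Call the shell short if $s<M$, intermediate if $M\le s<2M$, and long otherwise. A \emph{region} $Z$ is a short shell, an intermediate shell, or one of the two ends $\{k_e<M\}$, $\{k_b<M\}$ of a long shell. Let $\delta_Z$ be the sum, over the six moves of $e$ and $b$, of the integral of $c_m|f-f^m|$ on $\{x\in Z:mx\in Z\}$.

All regions lie in $\{\min(k_e,k_b)<M\}$, which has probability at most $M(U_e+U_b)$. A point belongs to at most two regions. By (\ref{CS}), the integral of $\sum_Z\delta_Z$ over all shells is at most $C\sqrt{(U_e+U_b)(D_e+D_b)}$. It is thus enough to prove, for almost every shell,
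\begin{equation}\label{goal}
\Big|\int_{\rm shell}wf\Big|\le C\,\Omega\sum_{Z\subset{\rm shell}}\delta_Z .
\end{equation}

\emph{Step 2: routes.} Let $Z$ be an intermediate shell or the end $\{k_e<M\}$ of a long shell. The other end is treated by exchanging $e$ and $b$. A \emph{route} is a fixed sequence of at most $C$ moves, which is allowed on a segment $L$ of a sheet and keeps it inside $Z$. It acts on $k_e$ as a translation. If $\tau$ is a route, the triangle inequality gives
\begin{equation}\label{route}
\int_L|f-f\circ\tau|\le C\delta_Z .
\end{equation}
Let $a$ be either $4|J_e|$ or $4|J_b|$. Let $W$ be the window $M/2\le k_e<M/2+a$ in the sheet $(+,+,+)$. We construct routes leading from any point of $Z$ into $W$.

All moves of $b$ are allowed when $k_e\le\min s_\sigma$. This holds if $k_e\le M-B$ or if $k_b\ge B$. The field acting on $i$ is $F=J_e\sigma_j+J_b\sigma_l+F_0$. With at most one move, $b$ can choose $\sigma_l$ so that $|F|\ge J_-$, and give $\sigma_iF$ either sign. If $e$ then flips $\sigma_i$, the energy $k_e$ changes by $-2\sigma_iF$. In this way we can raise $k_e$ by an amount in $[2J_-,B]$. If $k_e\ge B$, we can likewise lower it.

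Start from any point of $Z$. If $k_b<B$, which can only occur in an intermediate shell, apply this operation with $e$ and $b$ exchanged until $k_b\ge B$. Then drive $k_e$ towards $M/2$ until $|k_e-M/2|\le B$. At most one move of $b$ and one of $e$ now lead to the sheet $(+,+,+)$, with $|k_e-M/2|\le2B$.

The zone $|k_e-M/2|\le4B$ lies in $Z$, and all moves are allowed there. Consider the following loop from the sheet $(+,+,+)$ to itself, for given signs $\varsigma,\varsigma'$. First $e$ sets $\sigma_j=\varsigma$ and $b$ sets $\sigma_l=\varsigma'$. Then $b$ flips $\sigma_i$ and $e$ flips it back. Finally $b$ restores $\sigma_l$ and $e$ restores $\sigma_j$. The first and last changes of $k_e$ cancel, so the loop translates $k_e$ by
\[
t_{\varsigma\varsigma'}=2(\varsigma J_e+\varsigma'J_b+F_0).
\]
Loops can be reversed, and
\[
t_{++}-t_{-+}=4J_e,\qquad t_{++}-t_{+-}=4J_b,\qquad t_{++}+t_{--}=4F_0 .
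\]
Each of these three translations has size at most $B$ and uses at most six single flips by $e$. Started within $2B$ of $M/2$, it stays in the zone. Translations by $\pm a$ then bring our point into $W$.

All decisions in this construction are comparisons of $k_e$ with thresholds, and their number is bounded. Hence every segment of $Z$ splits into at most $C$ pieces, each carried into $W$ by a route.

\emph{Step 3: the density is nearly flat.} Regard $W$ as the circle $\mathbb R/a\mathbb Z$. Let $g$ be the restriction of $f$ to $W$, and $\bar g$ its mean. Let $\tau$ and $\tau'$ be the rotations of this circle by $4F_0$ and by whichever of $4J_e,4J_b$ was not used to define $a$. They are realized piecewise by routes. Viewing them as operators on functions, we get from (\ref{route})
\[
\|g-\tau g\|_1+\|g-\tau'g\|_1\le C\delta_Z .
\]
Let $\zeta$ be the indicator function of an arc minus its mean, and put $A_n=n^{-2}\sum_{0\le r,r'<n}\tau^r\tau'^{\,r'}$. Then $\|A_n\zeta\|_\infty\le\mathcal D_n$, and
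\[
A_n-A_{2n}=\Big(\frac12(1-\tau^n)+\frac14(1+\tau^n)(1-\tau'^{\,n})\Big)A_n .
\]
Transposing the first factor onto $g$ gives $|\int g\,(A_n-A_{2n})\zeta|\le Cn\mathcal D_n\delta_Z$. Choose $a$ according to the smaller of $\Omega_{eb},\Omega_{be}$, and sum over $n=1,2,4,\dots$, as in \cite{marks}. Since $A_1\zeta=\zeta$ and $\mathcal D_n\to0$ along this sequence, we obtain $|\int g\zeta|\le C\Omega\delta_Z$.

Together with Step 2, this shows that every segment $L$ of $Z$ satisfies
\begin{equation}\label{flat}
\Big|\int_Lf-|L|\,\bar g\Big|\le C\,\Omega\,\delta_Z .
\end{equation}
Both brackets in (\ref{w}) are bounded step functions with a bounded number of steps. Thus (\ref{goal}) follows for intermediate and long shells once we show that the terms proportional to $\bar g$ vanish.

\emph{Step 4: cancellations.} We can write
\begin{equation}\label{w2}
w=u(k_e)-u(k_b)+\frac1{4J_b^2}\Big(\sum_{m\in e}-\sum_{m\in b}\Big)c_m\Delta_mh_b .
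\end{equation}
On a whole shell, each $c_m\Delta_mh_b$ has zero integral, being odd under $m$. So has $u(k_e)-u(k_b)$, by reflection of each sheet. This settles the intermediate shells. On a short shell $u(k_e)=u(k_b)$, and (\ref{goal}) follows directly from (\ref{w2}), by the antisymmetrization used in (\ref{q}).

On a long shell, each bracket of (\ref{w}) is supported in one end, which consists of eight full segments $[0,M)$. Let a bar denote the average over the eight sheets. For $c=e$ or $c=b$,
\begin{eqnarray*}
\overline{\int_0^Mr_c\,\rmd k_c}&=&\frac1{4J_b^2}\sum_{m\in c}\overline{(\Delta_mH)_+\,\Delta_mh_b}\\
&=&\frac1{8J_b^2}\sum_{m\in c}\overline{\Delta_mH\,\Delta_mh_b}=1 .
\end{eqnarray*}
The second equality holds because both factors change sign under the flips of $m$. For the third, both spins of $b$ are averaged, so $\overline{h_bh_{b'}}=0$ for $b'\ne b$. Each of the two moves reversing $h_b$ then contributes $4J_b^2$. Since also $\int u=1$, each bracket has zero integral over its end. $\square$

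\subsection{Average over the disorder}

We shall need a second moment, which the estimate of $\Omega_{eb}$ given below does not provide. However, a nearly resonant pair of links can be bypassed through a third link. Define
\[
\Theta_i=\max\sqrt{\Omega_{eb}\Omega_{ec}},
\]
where the maximum is over triples of distinct links at $i$. If all links at $i$ belong to one thermostat, put instead $\Theta_i=1$. For $e=(i,j)$ let $\Theta_e=\max(\Theta_i,\Theta_j)$ and $\Omega_e=\max_b\Omega_{eb}$. We claim that, for $b\in N(e)$,
\begin{equation}\label{grad}
|U_b-U_e|+|R_{eb}|\le C\,\Theta_e\sqrt{\tilde D_e}.
\end{equation}
Indeed, (\ref{ohm}), Lemmas 1 and 2, and $U\le1/M$ give
\[
|U_b-U_e|\le C\min(\Omega_{eb},\Omega_{be})\sqrt{D_e+D_b}.
\]
Let $i$ be the common node. If all its links belong to one thermostat, then $U_b=U_e$. Otherwise, either the minimum is at most $\Theta_i$, or both $\Omega_{eb}$ and $\Omega_{be}$ exceed $\Theta_i$. In the latter case a third link $c$ at $i$ has $\Omega_{ec}\le\Theta_i$ and $\Omega_{bc}\le\Theta_i$, and we compare both $U_e$ and $U_b$ with $U_c$. The bound on $R_{eb}$ then follows from (\ref{ohm}) and Lemma 1.

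The constant of the theorem is
\begin{equation}
\Lambda=[\,\Theta^{8/3}+\Omega^{4/3}\,].
\end{equation}

\medskip\noindent\textbf{Lemma 3.} \emph{One has $\mathbb E(\Theta_e^{8/3}+\Omega_e^{4/3})\le C$ for every $e$, and $\mathbb E\Lambda\le C$.}

\medskip\noindent\emph{Proof.} The Erd\H os--Tur\'an inequality \cite{kn} states that the discrepancy of a finite family of points, with empirical Fourier coefficients $\mu_p$, is at most an absolute constant times $P^{-1}+\sum_{p=1}^P|\mu_p|/p$, for every integer $P\ge1$. Put
\[
\varphi_n(x)=\min\Big\{1,\frac1{2n\,{\rm dist}(x,\mathbb Z)}\Big\}.
\]
Summing two geometric progressions and taking $P=n^2$, we get
\begin{equation}\label{ET}
\omega(\alpha,\alpha')\le C+C\sum_{n=1,2,4,\dots}n\sum_{p=1}^{n^2}\frac{\varphi_n(p\alpha)\varphi_n(p\alpha')}p .
\end{equation}
For $\nu\ge4/3$ and every integer $p\ge1$, one has $\int_0^1\varphi_n(px)^\nu\rmd x\le C/n$. We bound the maxima over signs and links by sums, which have at most $C$ terms.

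Given $J_e$, the variables $J_b/J_e$ and $F_0/J_e$ are independent, with bounded supports and densities. The product of the two functions $\varphi_n$ in (\ref{ET}) therefore has $L^{4/3}$ norm at most $Cn^{-3/2}$. The series $\sum n^{-1/2}\log(2n)$ converges over powers of two. By Minkowski's inequality, $\mathbb E\Omega_{eb}^{4/3}\le C$.

For $\Omega_{eb}\Omega_{ec}$, choose a fourth link $d$ at the same node, and condition on all couplings except $J_b,J_c,J_d$. Multiplying two series (\ref{ET}), with indices $n$ and $n'$, we meet products $\Phi$ of four functions $\varphi$. Up to additive constants and the factors $p/J_e$, $p'/J_e$, their arguments are
\[
J_b,\qquad\pm J_c\pm J_d,\qquad J_c,\qquad\pm J_b\pm J_d .
\]
Any three of these forms are linearly independent, so they have a bounded joint density with bounded support. Let $\Phi_1,\dots,\Phi_4$ be the products of three of the four factors. Then $\Phi^{4/3}=\prod_r\Phi_r^{4/9}$, and H\"older's inequality gives
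\[
\mathbb E\Phi^{4/3}\le\prod_{r=1}^4\big(\mathbb E\Phi_r^{16/9}\big)^{1/4}\le C(nn')^{-3/2}.
\]
The $L^{4/3}$ norm of $nn'\Phi$ is thus at most $C(nn')^{-1/8}$. This is summable over powers of two, even with the logarithms coming from $p$ and $p'$. The terms involving the constant in (\ref{ET}) are covered by the previous paragraph. Hence $\mathbb E\Theta_i^{8/3}\le C$.

It remains to deal with the weights in $[\,\cdot\,]$, which also depend on the couplings. Write $\nabla_{cb}v=\hat v_b-v_c$ and
\[
V_e=G^{-1}\sum_{b\in N(e)}\ \sum_{c\in N(b)}(\nabla_{cb}v)^2 .
\]
Then $\|\phi\|_e^2/G\le CV_e$ and $\sum_eV_e\le C$. Resample the couplings in $N(e)$, and mark the new quantities by a prime. Testing the two systems (\ref{kirch}) against $v-v'$ gives
\[
\sum J^2\big(\nabla(v-v')\big)^2=\sum(J'^2-J^2)\,\nabla v'\,\nabla(v-v').
\]
The right-hand side involves only the resistors occurring in $V_e$. By Cauchy--Schwarz, $\sum(\nabla(v-v'))^2\le CG'V_e'$. Also $G'\le CG$, because $G$ is monotone and homogeneous in the conductances. Hence $V_e\le CV_e'$.

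Now $\Theta_e$ and $\Omega_e$ depend only on the original couplings in $N(e)$. The variable $V_e'$ is independent of these and has the law of $V_e$. Therefore $\mathbb E\Lambda\le C\sum_e\mathbb EV_e\le C$. $\square$

\subsection{From local to global estimates}

We use the standard decomposition of an electrical current into paths \cite{lp}. Start from a kinetic node of $\Gamma_2$, chosen in proportion to its outflow. At each node, choose an outgoing resistor in proportion to its current. The potential increases along the resulting path $\pi$, which ends in $\Gamma_1$. By (\ref{kirch}), the resistor $(e,b)$ is used with probability $|\phi_{eb}|/G$.

Let $\mathsf E_\pi$ be the average over paths. The increments of $v$ along $\pi$ add up to one, so for $X_e\ge0$
\begin{equation}\label{path}
[X]=\mathsf E_\pi\sum_{(e,b)\in\pi}|\hat v_b-v_e|\,X_e\le\mathsf E_\pi\max_{e\in\pi}X_e .
\end{equation}
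Moreover, by Cauchy--Schwarz,
\begin{equation}\label{path2}
\frac1G\sum_{e,b}|\phi_{eb}|X_e\sqrt{\tilde D_e}\le C\sqrt{[X^2]\,\mathcal S/G}.
\end{equation}
In particular, the quantity $\mathcal L=\sum_{(e,b)\in\pi}\Theta_e\sqrt{\tilde D_e}$ satisfies $\mathsf E_\pi\mathcal L\le C\sqrt{\Lambda\mathcal S/G}$.

\medskip\noindent\emph{Proof of (a).} Summing (\ref{grad}) along $\pi$ gives $\Delta U\le C\mathcal L$. Averaging over paths, $\mathcal S\ge G\Delta U^2/(C\Lambda)$. The lower bound follows from (\ref{chain}), and the upper bound was proved above. $\square$

\medskip\noindent\emph{Proof of (b).} We first show that the links carrying the current are hot on average. Put
\[
Y_e=\max_{b\in N(e)}U_b+\sqrt{\tilde D_e}.
\]
By (\ref{grad}), $Y_e\le\beta_2+C\mathcal L$ for every $e\in\pi$. Hence (\ref{path}) and (\ref{Sup}) give
\begin{equation}\label{Y}
[Y]\le C\Lambda^{1/2}\beta_1,\qquad[y]\le C[Y]\le C\eta .
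\end{equation}
By (\ref{R}) and (\ref{grad}), $|R_{eb}|\le CX_e\sqrt{\tilde D_e}$, where
\[
X_e^2=\min(\Theta_e^2,\Omega_e^2Y_e)\le(\Theta_e^{8/3})^{9/14}(\Omega_e^{4/3})^{3/14}\,Y_e^{1/7}.
\]
H\"older's inequality gives $[X^2]\le\Lambda^{6/7}[Y]^{1/7}\le C\eta^2$. Then (\ref{path2}) and (\ref{Sup}) yield
\begin{equation}\label{Rsum}
\sum_{e,b}|\phi_{eb}R_{eb}|\le C\eta\,G\Delta\beta .
\end{equation}
By (\ref{ohm}) and (\ref{kirch}), $(q,\phi)=G\Delta U+\sum\phi_{eb}R_{eb}$. Using (\ref{DU}), we conclude that
\begin{equation}\label{qphi}
|(q,\phi)-G\Delta\beta|\le C\eta\,G\Delta\beta .
\end{equation}

Next we expand a square and apply Lemma 1:
\begin{eqnarray}
0&\le&\sum_e\frac{\|q-(1+y_e)\Delta\beta\,\phi\|_e^2}{1+y_e}\nonumber\\
&\le&\mathcal S-2\Delta\beta\,(q,\phi)+(1+[y])\,G\Delta\beta^2 .\label{square}
\end{eqnarray}
With (\ref{Y}) and (\ref{qphi}), this gives $\mathcal S\ge(1-C\eta)G\Delta\beta^2$. Now (\ref{B1}) follows from (\ref{chain}) and (\ref{qphi}). The same relations show that the last line of (\ref{square}) is at most $C\eta\,G\Delta\beta^2$. Since $y_e\le2z$ and $[y^2]\le C\eta$, we obtain (\ref{B2}).

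Finally, consider $\psi=U-\mathcal U(\beta_2)-\Delta\beta\,v$, defined on magnetic nodes through $\hat U$ and $\hat v$. It vanishes on the kinetic nodes of $\Gamma_2$. Its increment across $(e,b)$ is $(q_{eb}-\Delta\beta\,\phi_{eb})/J_b^2-R_{eb}$. By (\ref{path}),
\[
[\,|\psi|\,]\le G^{-1/2}\|q-\Delta\beta\,\phi\|+G^{-1}\sum_{e,b}|\phi_{eb}R_{eb}|,
\]
and (\ref{B3}) follows from (\ref{B2}) and (\ref{Rsum}). $\square$

\medskip
The proof also applies to the ordered model and to the $\pm J$ spin glass, provided all coordination numbers are even, as on a torus. For $|J_b|=1$ all changes of $H$ are then multiples of $4$. One takes $k_e\in\{0,4,8,\dots\}$ and replaces $\rmd k$ by four times the counting measure, with geometric laws on the thermostats. The window $W$ is a single point, so (\ref{flat}) follows from Step 2 alone. The theorem holds with $\Omega=\Theta=1$.

\section{Comparison with the Mean Field Approach}
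\label{sec:mf}

Consider a square cylinder of circumference $L\ge6$, with columns $-1,\dots,L+2$ and couplings uniform in $[1-\epsilon,1+\epsilon]$. The links touching the first two columns form $\Gamma_2$, and those touching the last two form $\Gamma_1$.

We first estimate $G$ by the Dirichlet and Thomson principles \cite{lp}. Let $x_e$ be the abscissa of the midpoint of $e$. Away from the border, $\sum_{e\in N(b)}(x_b-x_e)^2$ equals $3$ for horizontal $b$ and $1$ for vertical $b$. The trial potential $(x-1/2)/L$, truncated to $[0,1]$, has energy $4\,\mathbb EJ^2+o(1)$. As a trial flow, take $x_b-x_e$ on all resistors $(e,b)$ for which $b$ touches one of the columns $1,\dots,L$. It is conserved by symmetry, carries the current $4L+O(1)$, and dissipates $4L^2(\mathbb EJ^{-2}+o(1))$. By the law of large numbers, almost surely,
\begin{equation}\label{G}
4(1-\epsilon^2)\le\liminf_{L\to\infty}G\le\limsup_{L\to\infty}G\le4(1+\epsilon^2/3).
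\end{equation}

By part (a), the heat flow per row is therefore of order $1/L$, in probability, for any fixed $0<T_1<T_2$. This is the Fourier scaling, and it holds also when the interval $[T_1,T_2]$ contains the critical temperature. By part (b), at high temperature
\[
Q\simeq G\left(\frac1{T_1}-\frac1{T_2}\right),
\]
so the conductivity is $G/T^2$. For $\epsilon=0.2$, the bounds (\ref{G}) place $G$ between $3.84$ and $4.06$.

Let $I^0$ be the link currents obtained by inserting $q=\Delta\beta\,\phi$ in (\ref{I}). Each of the $L-1$ cuts between the columns $1,\dots,L$ carries the total current $G\Delta\beta$, and $G\ge1/C$. Hence $\sum(I^0_{ij})^2\ge G\Delta\beta^2/C$, and (\ref{B2}) gives
\begin{equation}
\sum(I_{ij}-I^0_{ij})^2\le C\eta\sum(I^0_{ij})^2 .
\end{equation}
Thus $I^0$ is the high-temperature limit of the currents defined in \cite{ACV2010}.

To compare it with the mean field currents, put
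\[
\bar v_i=\frac14\sum_{c\ni i}v_c,\qquad\gamma_i=\sum_{c\ni i}J_c^2,\qquad\mu_i=\sum_{c\ni i}J_c^2\hat v_c ,
\]
and write $\nabla X=X_j-X_i$. On a bulk link $\ell=(i,j)$, equation (\ref{I}) becomes
\begin{equation}\label{I0}
I^0_{ij}/\Delta\beta=2J_\ell^2\,\nabla\bar v+\frac12\nabla\mu-\frac12v_\ell\nabla\gamma .
\end{equation}
The last term rules out the single-link conductivity suggested in \cite{ACV2010}, however the node temperatures are defined.

\medskip\noindent\textbf{Proposition.} \emph{For every continuous function $K>0$, there is a nonempty open set of couplings in $(1-\epsilon,1+\epsilon)$ for which no numbers $\theta_i$ satisfy $I^0_{ij}=K(J_{ij})(\theta_i-\theta_j)$ on all bulk links.}

\medskip\noindent\emph{Proof.} Take first $J\equiv1$. Some node $i$ in the columns $2,\dots,L-1$ has two perpendicular links $\ell,\ell'$ with $v_\ell\ne v_{\ell'}$. Otherwise $v$ would be constant on all links touching these columns, and $\hat v$ would take the same value on the links inside them. No current would then pass between columns $3$ and $4$, contradicting $G>0$.

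Now set $J^2=1+\delta$ on a third link at $i$. Sum (\ref{I0}) around the plaquette which enters $i$ through $\ell$ and leaves it through $\ell'$. All four couplings of the plaquette equal one, so the first two terms sum to zero. On its nodes, $\gamma$ differs from $4$ only at $i$. The circulation of $I^0$ is therefore $\frac12\Delta\beta\,\delta\,(v_{\ell'}-v_\ell)$, which is nonzero for small $\delta\ne0$.

By continuity, the circulation of $I^0/K(J)$ is nonzero in a neighbourhood of these couplings. It would vanish if the numbers $\theta_i$ existed. $\square$

\medskip
Equation (\ref{I0}) also shows how the mean field ansatz should be corrected. With $\chi_i=(\mu_i-\gamma_i\bar v_i)/2$, it can be rewritten exactly as
\[
I^0_{ij}/\Delta\beta=K_\ell\nabla\bar v+\nabla\chi+\frac14(\bar v_i+\bar v_j-2v_\ell)\nabla\gamma,
\]
where
\begin{equation}\label{K}
K_\ell=\frac52J_\ell^2+\frac14\sum_{b\in N(\ell),\,b\ne\ell}J_b^2 .
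\end{equation}
In the ordered lattice with a uniform gradient, $K_\ell=4$, while $\chi$ and both factors of the last term vanish. To first order in a perturbation of the couplings about that state, $I^0/\Delta\beta=K_\ell\nabla(\bar v+\chi/4)$. The link itself then accounts for $5/8$ of its conductivity, and each of its six neighbours for $1/16$. The large weight of the link itself is consistent with the good, but imperfect, high-temperature correlation reported in \cite{ACV2010}.

\section{Conclusions and Perspectives}
\label{sec:concl}

We have shown that heat transport in the disordered microcanonical Ising model is controlled by an explicit network, in which kinetic and magnetic energies occupy separate nodes. Its conductance gives the order of the heat flow at all temperatures. At high temperature it gives the local currents as well, uniformly in the size and arbitrarily far from equilibrium. A network with one conductivity $K(J_{ij})$ per link cannot achieve this.

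Several questions remain open. The constants and the exponent $1/14$ have not been optimized, and the error bounds are not numerically useful at the temperatures simulated in \cite{ACV2010}. We have not proved that the heat flow converges as $L\to\infty$ at fixed temperatures, nor that a stationary state exists; our estimates hold for every limit of time averages. Our thermometer is $U_e$, and a corresponding statement for the mean kinetic energy would require control of the tail of its distribution.

Finally, the bound on $\mathbb E\Lambda$ deteriorates as $\epsilon\to0$, because the quanta become nearly commensurate, whereas the ordered model has no small divisors at all. It would be interesting to know whether this is related to the singular behaviour at small disorder observed numerically in \cite{ACV2009}.

\end{document}
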